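\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ff}{\varphi}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical solitary waves of the BO--ZK equation]{Non-existence and existence of supercritical solitary-wave solutions of the generalized BO--ZK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Considered are solitary waves of the generalized Benjamin-Ono--Zakharov-Kuznetsov equation
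\[
u_t+u^pu_x+\alpha\HH u_{xx}+\varepsilon u_{xyy}=0 .
\]
The classification of Esfahani, Pastor and Bona leaves two regimes open, both with $p>4$. It is proved that, for integer $p$, neither regime contains a locally bounded solitary wave of finite energy. This completes the classification of bounded solitary waves for every integer power. Local boundedness cannot be dropped. For all large $p$, the focusing equation has finite-energy solitary waves of every non-zero speed that are unbounded on every open set.
\end{abstract}

\maketitle

\section{Introduction}

The question addressed in this paper is when the generalized Benjamin-Ono--Zakharov-Kuznetsov (BO--ZK) equation
\begin{equation}\label{bozk}
u_t+u^pu_x+\alpha\HH u_{xx}+\varepsilon u_{xyy}=0,\qquad (x,y)\in\rr^2,
\end{equation}
has solitary waves. In \eqref{bozk}, $\alpha\neq0$, $\varepsilon=\pm1$, the power $p>0$ is a rational number with odd denominator, and $\HH$ is the Hilbert transform in $x$. Thus $D=\HH\partial_x$ has symbol $|\xi|$. The case $p=1$ comes from the study of electromigration \cite{jcms,lmsv}. For the initial-value problem, see \cite{cp,na,rv}.

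A \emph{solitary wave} of speed $c\ne0$ is a solution $\ff(x-ct,y)$ whose profile is a non-zero, real, distributional solution of
\begin{equation}\label{prof}
-c\ff+\frac{1}{p+1}\ff^{p+1}+\alpha\HH\ff_x+\varepsilon\ff_{yy}=0
\end{equation}
in the energy space $\ZZ\cap L^{p+2}$, where
\[
\|\ff\|_\ZZ^2=\|\ff\|_{2}^2+\|D^{1/2}\ff\|_{2}^2+\|\ff_y\|_{2}^2 .
\]
Using Pohozaev identities, Esfahani, Pastor and Bona \cite[Theorem 2.1]{epb} reduced the search for solitary waves to four cases:
\begin{enumerate}[(i)]
\item $\varepsilon=1$, $c>0$, $\alpha<0$, $p<4$;
\item $\varepsilon=-1$, $c<0$, $\alpha>0$, $p<4$;
\item $\varepsilon=1$, $c<0$, $\alpha<0$, $p>4$;
\item $\varepsilon=-1$, $c>0$, $\alpha>0$, $p>4$.
\end{enumerate}
They constructed ground states for $p<4$ and proved the stability of the set of these for $p<4/3$. Instability for $4/3<p<4$ is treated in \cite{ep}, and the same ground states occur for the half-wave Schr\"odinger equation \cite{bik}. Cases (iii) and (iv) were posed as an open problem in \cite[Remark 2.5]{epb}. We know of no later result on them.

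In these two cases a solitary wave would be an eigenfunction with eigenvalue embedded in the continuous spectrum. For the Laplacian, such solutions are excluded by theorems of Kato's type \cite{kato} (see \cite[Section 4]{cew} for the nonlinear Helmholtz equation). That route depends on eigenfunctions decaying faster than every power, whereas $D$ produces tails of size $x^{-2}$. The criteria of \cite{ils} for nonlocal operators concern functions of the Laplacian and impose conditions on the potential, which here is the unknown $\ff^p$.

The main result, Theorem \ref{main}, is that for integer $p$ there is no locally bounded solitary wave in cases (iii) and (iv). No sign, symmetry or decay is assumed beyond finite energy. This yields a necessary and sufficient condition for the existence of bounded solitary waves for each integer power. Theorem \ref{wild} shows that some regularity hypothesis is indispensable. For large $p$, nowhere bounded solitary waves exist in case (iii), and also in case (iv) if the numerator of $p$ is odd.

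The plan is as follows. Section \ref{s2} states these theorems and reduces them to a normalized equation. Section \ref{s3} shows that locally bounded waves are bounded and depend analytically on a dilation parameter. Section \ref{s4} deduces that they decay in $y$ faster than every exponential, and then that they vanish. Complex dilations were introduced for linear spectral problems in \cite{ac,bc}, and used against positive eigenvalues in \cite{simon}. There the analyticity of the potential is a hypothesis, while here it has to be extracted from the equation. The singular waves are built in Section \ref{s5}.

\begin{remark}\label{scal}
Let $\alpha\varepsilon<0$, $\omega=\operatorname{sgn}(c\varepsilon)$ and $L=D-\partial_y^2$. The substitution
\[
\ff(x,y)=\big((p+1)|c|\big)^{1/p}\,u\big(|c|x/|\alpha|,\,|c|^{1/2}y\big)
\]
turns \eqref{prof} into $Lu+\omega u=\varepsilon u^{p+1}$. Call the equation \emph{focusing} if $\varepsilon=1$ or the numerator of $p$ is odd. Then, after replacing $u$ by $\varepsilon u$, it reads
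\begin{equation}\label{norm}
Lu+\omega u=f(u),\qquad f(t)=|t|^pt\quad\text{or}\quad f(t)=|t|^{p+1},
\end{equation}
according as the numerator is even or odd. Cases {\rm(iii)} and {\rm(iv)} have $\omega=-1$.
\end{remark}

\begin{remark}
Two questions about {\rm(iii)} and {\rm(iv)} are not settled here. The first is whether bounded waves can exist for non-integer $p$, since Theorem \ref{analytic} needs an analytic nonlinearity. The second is whether singular waves exist for all $p>4$. The threshold $p_0$ in Theorem \ref{wild} has not been computed.
\end{remark}

\noindent{\bf Notation and Preliminaries.} Put $q=p+1$, and for $z=(x,y)$ let
\[
\rho(z)=\max\{|x|^{1/2},|y|\},\qquad \jz=1+\rho(z),\qquad \lambda\circ z=(\lambda^2x,\lambda y).
\]
The function $\rho$ obeys the triangle inequality, and $\{\rho<r\}$ has area $4r^3$. The $L^s$-norm is written $\|\cdot\|_s$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. The kernels of $L^{-1}$ and $(L+1)^{-1}$ are (cf.\ \cite[Section 4]{epb})
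\[
G=\int_0^\infty h_t\,dt,\qquad K=\int_0^\infty e^{-t}h_t\,dt,\qquad
h_t(x,y)=\frac{t}{\pi(t^2+x^2)}\frac{e^{-y^2/4t}}{\sqrt{4\pi t}} .
\]
One has $h_t\le Ct^{1/2}(t+\rho^2)^{-2}$, $|\partial_yh_t|\le C(t+\rho^2)^{-2}$ and $|\partial_xh_t|\le Ct^{1/2}(t+\rho^2)^{-3}$. Also $G(\lambda\circ z)=\lambda^{-1}G(z)$. Therefore
\begin{equation}\label{ker}
\begin{gathered}
G\asymp\rho^{-1},\qquad |G_y|+\rho|G_x|\le C\rho^{-2},\qquad 0\le G-K\le C,\\
0<K\le C\rho^{-1}\jz^{-3},\qquad |K_y|+\rho|K_x|\le Ck(z),\quad k(z):=\rho^{-2}\jz^{-2}.
\end{gathered}
\end{equation}
In particular $K\in L^s$ for $1\le s<3$. Since $\|h_t(\cdot+a,\cdot)-h_t\|_1\le C(|a|/t)^{1/2}$,
\begin{equation}\label{hold}
\|K(\cdot+a,\cdot)-K\|_1\le C|a|^{1/2}.
\end{equation}
By the Fourier transform, a solution $u\in L^2\cap L^{p+2}$ of \eqref{norm} satisfies
\begin{equation}\label{conv}
u=K*\big(f(u)+(1-\omega)u\big).
\end{equation}

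\section{Solitary waves}\label{s2}

Here are the two principal results.

\begin{theorem}\label{main}
Let $p$ be a positive integer. Equation \eqref{bozk} has a bounded solitary wave of speed $c\neq0$ if and only if
\begin{enumerate}[\rm(a)]
\item $\varepsilon=1$, $\alpha<0$, $c>0$ and $p\in\{1,2,3\}$, or
\item $\varepsilon=-1$, $\alpha>0$, $c<0$ and $p\in\{1,3\}$.
\end{enumerate}
In cases {\rm(iii)} and {\rm(iv)} there is not even a locally bounded solitary wave.
\end{theorem}

\begin{theorem}\label{wild}
There is a number $p_0$ with the following property. Let $p\ge p_0$, $\alpha\varepsilon<0$ and $c\ne0$. Then \eqref{bozk} has a solitary wave of speed $c$ if and only if it is focusing. In that event there are solitary waves of speed $c$, with arbitrarily small norm in $\ZZ\cap L^{p+2}$, that are essentially unbounded on every non-empty open set.
\end{theorem}

Theorem \ref{wild} allows $c\varepsilon>0$. Hence the Pohozaev identities used in \cite{epb} can fail for solutions that merely have finite energy. For this reason we check them for bounded solutions.

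\begin{lemma}\label{poh}
If there is a bounded solitary wave, then $\alpha\varepsilon<0$, $(4-p)c\varepsilon>0$ and the equation is focusing. If $\alpha\varepsilon<0$ and the equation is not focusing, there is no solitary wave at all.
\end{lemma}

\begin{proof}
Let $\ff$ be bounded, let $g(t)=t^{p+1}/(p+1)$, and let a superscript $h$ denote mollification in $x$ at scale $h$. By the equation, $\ff^h\in H^2$. Since $D^{1/2}\ff\in L^2$ and $g$ is Lipschitz on bounded sets,
\[
\|g(\ff)^h-g(\ff^h)\|_2\le C\sup_{|a|\le h}\|\ff(\cdot+a,\cdot)-\ff\|_2=o(h^{1/2}),\qquad \|\nabla\ff^h\|_2=O(h^{-1/2}).
\]
Multiply the mollified equation by $\phi(x)\ff^h_x$ and by $\phi(y)\ff^h_y$, where $\phi(t)=t/(1+t^2/R^2)$. Up to an error $o(1)$, we may replace $g(\ff)^h$ by $g(\ff^h)$. All terms but one can then be integrated by parts. With $a_1=(1+x^2/R^2)^{-1}$ and $a_2=xa_1/R$,
\[
\frac{\phi(x)-\phi(x')}{x-x'}=a_1(x)a_1(x')-a_2(x)a_2(x').
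\]
So the remaining term is
\[
\int\phi(x)\ff^h_x\HH\ff^h_x\,dz=\frac1{2\pi}\int\Big[\Big(\int a_1'\ff^hdx\Big)^2-\Big(\int a_2'\ff^hdx\Big)^2\Big]dy=O(1/R),
\]
uniformly in $h$. Let $h\to0$ and then $R\to\infty$, and also test \eqref{prof} with $\ff$. In terms of $M=\|\ff\|_2^2$, $A=\|\ff_y\|_2^2$, $B=\|D^{1/2}\ff\|_2^2$ and $F=\int\ff^{p+2}/((p+1)(p+2))$, the outcome is
\[
cM+\varepsilon A=2F,\qquad cM-\alpha B-\varepsilon A=2F,\qquad cM-\alpha B+\varepsilon A=(p+2)F.
\]
Hence $2\varepsilon A=-\alpha B=pF$ and $2cM=(4-p)F$. As $F>0$ when the numerator of $p$ is even, the first assertion follows.

In the second assertion, the equation is $Lu+\omega u+|u|^pu=0$. Testing with $(u-1)_+$ and using $\langle Lu,(u-1)_+\rangle\ge0$ gives $u\le1$. Likewise $u\ge-1$, so the first assertion applies.
\end{proof}

In particular, existence in case (ii) requires an odd numerator, a restriction not recorded in \cite[Theorem 2.2]{epb}.

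\begin{proof}[Proof of Theorems \ref{main} and \ref{wild}]
For $p<4$, the equation $Lu+u=u^{p+1}$ has a non-zero solution in $\ZZ$, and $\ZZ\subset L^r$ for $2\le r<6$ (Theorem 2.2 and the Gagliardo-Nirenberg inequality in Section 1 of \cite{epb}). Start with $r$ close to $6$, so that $p/r<2/3$. By \eqref{conv} and Young's inequality, $1/r$ can be lowered repeatedly by any amount less than $2/3-p/r$. Thus the solution is bounded, and Remark \ref{scal} gives bounded waves in cases (a) and (b).

By Lemma \ref{poh}, the rest of Theorem \ref{main} concerns only \eqref{norm} with $\omega=-1$ and an integer $p\ge5$. A locally bounded solution of this equation is bounded by Theorem \ref{bounded}, and therefore vanishes by Theorem \ref{liouville}. Theorem \ref{wild} follows from Lemma \ref{poh} and Theorem \ref{constr}.
\end{proof}

\section{Regularity}\label{s3}

The first step excludes peaks of growing height that escape to infinity. For the Laplacian this would follow from the monotonicity formula \cite{pacard}. In its place, we use the fact that the peaks occupy a set small enough to be avoided by the boundary of a rectangle. The choice of points in Step 1 is a variant of the doubling argument of \cite{pqs}.

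\begin{theorem}\label{bounded}
Let $p>4$ be real. Every locally bounded solution $u\in L^2\cap L^{p+2}$ of \eqref{norm} is bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: rescaling.} By \eqref{conv}, $u$ is continuous. Suppose it is unbounded. Put $N=1-3/p$ and
\[
\Theta(z,r)=r^{1/p}\int\frac{|u(z')|^{p+2}}{(r+\rho(z-z'))^N}\,dz'.
\]
Call $(z,r)$ \emph{large} if $r^{2/p}|u(z)|\ge1$. For fixed $r$, $\Theta(z,r)\to0$ as $z\to\infty$. So there are large pairs with both $r$ and $\Theta$ arbitrarily small.

Given such a pair, replace it, as long as possible, by a large pair $(z',r')$ with $\rho(z'-z)\le r$, $r'\le r/2$ and $\Theta(z',r')\le\Theta(z,r)$. The points stay in a compact set, on which $u$ is bounded, so the process stops. This yields large pairs $(z_n,r_n)$ admitting no replacement, with $r_n\to0$ and $\delta_n^{p+2}:=\Theta(z_n,r_n)\to0$.

The functions $v_n(z)=\delta_n^{-1}r_n^{2/p}u(z_n+r_n\circ z)$ satisfy $|v_n(0)|\to\infty$ and
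\begin{equation}\label{vn}
\int|v_n|^{p+2}\jz^{-N}dz=1,\qquad v_n=\delta_n^pK_n*f(v_n)+(1-\omega)r_n^2K_n*v_n,
\end{equation}
where $K_n(z)=r_nK(r_n\circ z)$ is the kernel of $(L+r_n^2)^{-1}$. Moreover, if $\rho(\zeta)\le1$, $r\le\frac12$ and $r^{2/p}\delta_n|v_n(\zeta)|\ge1$, then
\begin{equation}\label{select}
r^{1/p}\int|v_n(z)|^{p+2}\big(r+\rho(z-\zeta)\big)^{-N}dz\ge1 .
\end{equation}
Along a subsequence, the measures $|v_n|^{p+2}dz$ on $\{\rho\le2\}$ converge weakly to a finite measure $\nu$.

\emph{Step 2: linear estimates.} By \eqref{vn} and H\"older's inequality, there is $\kappa\in(0,1)$ such that
\[
\int_{\rho\le R}|v_n|^{p+1}\le CR^{1-\kappa},\qquad \int_{\rho\le R}|v_n|\le CR^{3-2\kappa}\qquad(R\ge1).
\]
Outside any fixed neighborhood of $0$, $K_n+|\nabla K_n|\le C\rho^{-1}(1+r_n\rho)^{-2}$, and $r_n^2$ times this bound is at most $Cr_n^\kappa\rho^{\kappa-3}$. Let $E$ be compact. It follows that, in both convolutions in \eqref{vn}, the region at a fixed positive distance from $E$ contributes $o(1)$ in $C^1(E)$.

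If $h$ is supported in a fixed compact set, then
\[
\|K_n*h\|_\infty\le C\|h\|_2,\qquad \|K_n*h\|_{W^{1,p+2}(E)}\le C\|h\|_{p+2}.
\]
This follows from \eqref{ker} and, for the $x$-derivative, from the Marcinkiewicz multiplier theorem \cite[Chapter IV]{stein} applied to $\xi/(|\xi|+\eta^2+r_n^2)$. Consequently
\begin{equation}\label{lin}
r_n^2K_n*v_n\to0\quad\text{in }W^{1,p+2}_{\rm loc}\text{ and in }L^\infty_{\rm loc}.
\end{equation}

\emph{Step 3: the concentration set.} Let $\Sigma$ consist of the points of $B=\{\rho<1\}$ having no neighborhood on which $(\delta_nv_n)$ is uniformly bounded. It is closed in $B$. Locally in $B\setminus\Sigma$, the functions $\delta_n^pf(v_n)=O(|v_n|)$ are bounded in $L^{p+2}$ and tend to $0$ in $L^1$, hence in $L^2$. By Step 2, $v_n\to0$ locally uniformly in $B\setminus\Sigma$. In particular $0\in\Sigma$.

For $\zeta\in\Sigma$, pass to the limit in \eqref{select} along suitable points tending to $\zeta$. The region $\rho>2$ contributes $O(r^{1/p})$, so letting $r\to0$ gives
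\begin{equation}\label{infpot}
\int\rho(z-\zeta)^{-N}d\nu(z)=\infty\qquad(\zeta\in\Sigma).
\end{equation}
Since $N<1$, the integrals $\int|x-a|^{-N/2}d\nu$ and $\int|y-a|^{-N}d\nu$ are finite for almost every $a\in\rr$. Thus both coordinate projections of $\Sigma$ are null sets, and some small rectangle about $0$ has boundary disjoint from $\Sigma$. Hence there is $\chi\in C_c^\infty(B)$, with $0\le\chi\le1$ and $\chi(0)=1$, that equals $1$ near $\Sigma\cap\supp\chi$.

\emph{Step 4: a local Pohozaev identity.} Put $g_n=\chi f(v_n)$, $w_n=K_n*g_n\in H^1$ and $\mathcal A=2x\partial_x+y\partial_y+\frac12$. The function $(1-\chi)f(v_n)$ tends to zero uniformly near $\supp\chi$. By Step 2, therefore,
\begin{equation}\label{rest}
v_n-\delta_n^pw_n\to0\quad\text{in }W^{1,p+2}(\supp\chi).
\end{equation}
Write $w^t(z)=t^{1/2}w(t\circ z)$. A change of variables gives $\langle Lw,w^t\rangle=\langle Lw,w^{1/t}\rangle$ and $\langle w,w^t\rangle=t^{-2}\langle w,w^{1/t}\rangle$. Hence
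\[
\langle g_n,w_n^t-w_n^{1/t}\rangle=r_n^2(t^{-2}-1)\langle w_n,w_n^{1/t}\rangle .
\]
Dividing by $t-1$ and letting $t\to1$,
\[
|\langle g_n,\mathcal Aw_n\rangle|=r_n^2\|w_n\|_2^2\le r_n^2\|K_n\|_2^2\|g_n\|_1^2\le Cr_n .
\]
As $g_n$ is bounded in $L^{(p+2)/(p+1)}$, \eqref{rest} now shows that $\langle g_n,\mathcal Av_n\rangle\to0$. On the other hand, with $F(t)=tf(t)/(p+2)$,
\[
\langle g_n,\mathcal Av_n\rangle=\frac{p-4}2\int\chi F(v_n)-\int(2x\chi_x+y\chi_y)F(v_n).
\]
The last integral tends to zero, so $\int\chi F(v_n)\to0$. If $f$ is odd, this says that $\int\chi|v_n|^{p+2}\to0$. If $f\ge0$ the same is true, because \eqref{vn} and \eqref{lin} show that the negative part of $v_n$ tends to zero locally uniformly. Thus $\nu$ vanishes near $0$, contradicting \eqref{infpot}.
\end{proof}

From here to the end of Section \ref{s4}, $q\ge6$ is an integer and $u$ is a real solution of
\begin{equation}\label{helm}
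(L-1)u=u^q,\qquad u\in L^2\cap L^\infty .
\end{equation}
Let $C_0$ be the space of continuous functions vanishing at infinity, and introduce the complex Banach spaces
\[
X=C_0\cap L^6,\qquad Y=L^{6/5}\cap L^2 .
\]
Since $K\in L^2$, \eqref{conv} gives $u\in X$. The map $v\mapsto v^q$ is a continuous polynomial from $X$ to $L^1\cap L^\infty\subset Y$.

\begin{lemma}\label{res}
The resolvent $\RR(\zeta)=(L-\zeta)^{-1}:Y\to X$ is holomorphic in $\im\zeta>0$. It has a locally bounded, strongly continuous extension to $\im\zeta\ge0$. If $\zeta$ is real, $v\in L^2$ and $(L-\zeta)v=g\in Y$, then $v=\RR(\zeta)g$.
\end{lemma}

\begin{proof}
We argue as in the usual proof of the Strichartz estimate, with $x$ as time. The projections $\Pi_\pm$ onto $\pm\xi>0$ are bounded on $L^{6/5}$. Comparison of symbols gives
\[
\RR(\zeta)g(x,\cdot)=i\sum_\pm\int_0^\infty e^{is\zeta}e^{is\partial_y^2}(\Pi_\pm g)(x\mp s,\cdot)\,ds .
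\]
The operator $e^{is\partial_y^2}:L^{6/5}(\rr)\to L^6(\rr)$ has norm at most $Cs^{-1/3}$, and convolution with $|s|^{-1/3}$ maps $L^{6/5}(\rr)$ to $L^6(\rr)$. With dominated convergence, this proves the first two assertions with $L^6$ in place of $X$. To pass to $X$, use $K\in L^{6/5}\cap L^2$ and the resolvent identity
\begin{equation}\label{resid}
\RR(\zeta)g=K*g+(1+\zeta)K*\RR(\zeta)g=K*g+(1+\zeta)\RR(\zeta)(K*g).
\end{equation}
For the last assertion, $\RR(\zeta+it)(L-\zeta)v\to v$ in $L^2$ as $t\downarrow0$, by Plancherel's theorem.
\end{proof}

For real $\theta$, let $U_\theta v(z)=v(e^\theta\circ z)$ and $u_\theta=U_\theta u$. Then $(L-e^{2\theta})u_\theta=e^{2\theta}u_\theta^q$, so Lemma \ref{res} gives
\begin{equation}\label{fix}
u_\theta=e^{2\theta}\RR(e^{2\theta})u_\theta^q .
\end{equation}
The next proof is in the spirit of Angenent's parameter trick \cite{ang}. It needs no invertibility of the linearized equation.

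\begin{theorem}\label{analytic}
The map $\theta\mapsto u_\theta\in X$ extends holomorphically to a disc about $0$, and \eqref{fix} holds in the upper half of that disc.
\end{theorem}

\begin{proof}
The functions $K*(u^{q-1}h)$ with $\|h\|_X\le1$ are equicontinuous and are dominated by $K*|u|^{q-1}\in L^1\cap C_0$. They therefore form a relatively compact set in $L^1\cap C_0$, hence in $X$ and in $Y$. By \eqref{resid} and Lemma \ref{res}, the set
\[
\mathcal K=\big\{qe^{2\theta}\RR(e^{2\theta})(u^{q-1}h):\ \|h\|_X\le1,\ |\theta|\le1,\ \im\theta\ge0\big\}
\]
is relatively compact in $X$.

The group $U_t$ is strongly continuous on $X$, with $\|U_t\|\le e^{|t|/2}$. So the operators $T=\sqrt{n/\pi}\int e^{-nt^2}U_t\,dt$ tend strongly to the identity as $n\to\infty$. Fix $n$ so that $\|(I-T)v\|_X\le\frac14$ for $v\in\mathcal K$. The function
\[
a(\theta)=\sqrt{n/\pi}\int e^{-n(t-\theta)^2}u_t\,dt
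\]
is entire with values in $X$, and $a(\theta)=Tu_\theta$ for real $\theta$. For $|\theta|\le1$ and $\im\theta\ge0$, define
\[
\Phi_\theta(v)=a(\theta)+(I-T)e^{2\theta}\RR(e^{2\theta})v^q .
\]
Then $\|\Phi_\theta'(u)\|\le\frac14$. Hence $\|\Phi'_\theta\|\le\frac12$ on a closed ball $\mathcal B$ about $u$ that does not depend on $\theta$. Also $\Phi_\theta(u)\to\Phi_0(u)=u$ as $\theta\to0$. So $\Phi_\theta$ is a contraction of $\mathcal B$ for $\theta$ in a small closed half-disc.

Its fixed point $v(\theta)$ is a uniform limit of Picard iterates. It is therefore continuous on the half-disc and holomorphic inside. For small real $\theta$, \eqref{fix} shows that $v(\theta)=u_\theta$, which is real-valued. Schwarz reflection gives the extension. The two sides of \eqref{fix} are holomorphic in the half-disc, continuous up to the diameter and equal there, so they coincide.
\end{proof}

\section{Spatial Asymptotics}\label{s4}

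Write $g=u^q$ and $g_\theta=u_\theta^q$. Say that \emph{$g$ decays at rate $\tau$} if
\[
\|\one_{|y|>R}\,g\|_1+\|\one_{|y|>R}\,g\|_2=O(e^{-\tau R})\qquad(R\to\infty).
\]
By Theorem \ref{analytic}, the functions
\[
S_R(\theta)=\log\|\one_{|y|>R}\,g_\theta\|_1
\]
are subharmonic near a small closed disc $|\theta|\le r$, and bounded above there uniformly in $R$. We use the two-constants theorem in the following form. If $S_R\le C-\tau R$ on a boundary arc of the disc, or of a half-disc, then $S_R(\theta)\le C'-\varpi(\theta)\tau R$ inside, where $\varpi$ is the harmonic measure of the arc.

\begin{lemma}\label{start}
The function $g$ decays at some positive rate.
\end{lemma}

\begin{proof}
Let $\theta$ range over a closed arc of $\{|\theta|=r,\ \im\theta>0\}$. There is $\gamma>0$ such that $\kappa=(|\xi|-e^{2\theta})^{1/2}$ has real part at least $2\gamma$, for all such $\theta$ and all $\xi$. After Fourier transformation in $x$, $\RR(e^{2\theta})$ is convolution in $y$ with $e^{-\kappa|y|}/2\kappa$. By \eqref{fix}, the function $n(y)=\|u_\theta(\cdot,y)\|_2$ is bounded and satisfies
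\[
n(y)\le C\int e^{-2\gamma|y-y'|}b(y')n(y')\,dy',\qquad b(y)=\sup_{x,\theta}|u_\theta(x,y)|^{q-1}.
\]
Here $b(y)\to0$ as $|y|\to\infty$, since the arc has compact image in $C_0$.

The weights $e_j(y)=\min\{e^{\gamma|y|},j\}$ obey $e_j(y)\le e^{\gamma|y-y'|}e_j(y')$. Separating the region where $b$ is small gives $\sup e_jn\le C+\frac12\sup e_jn$, with $C$ independent of $j$ and $\theta$. Thus $n(y)\le 2Ce^{-\gamma|y|}$, and so $S_R\le C-2\gamma R$ on the arc. The two-constants theorem gives $S_R(0)\le C-\tau R$ for some $\tau>0$. Since $g$ is bounded, it decays at rate $\tau/2$.
\end{proof}

The next lemma is the central point. The transform $\widehat g$ vanishes on the real curve $|\xi|+\eta^2=1$, and analyticity carries this fact to imaginary $\eta$.

\begin{lemma}\label{carl}
Let $g$ decay at rate $\tau>0$ and put $\sigma=3\tau/4$. Then
\begin{equation}\label{weight}
\sup_y e^{\pm\sigma y}\|u(\cdot,y)\|_2\le\frac1{2\sigma}\int e^{\pm\sigma y}\|g(\cdot,y)\|_2\,dy<\infty .
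\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau'\in(\sigma,\tau)$ and shrink $r$ so that $e^{-r}\tau>\tau'$. On the real diameter, $S_R\le C-e^{-r}\tau R$ by scaling. The harmonic measure of the diameter in either half-disc tends to $1$ as $\theta\to0$. Hence $S_R\le C-\tau'R$ in a complex neighborhood of $0$.

Let $\xi_0\ne0$ be real and $|\im\eta_0|\le\sigma$. By the bound just proved, $e^{3\theta}\widehat{g_\theta}(\xi_0,e^\theta\eta)$ is holomorphic in $(\theta,\eta)$ near $(0,\eta_0)$. For real $\theta$ it equals $\widehat g(e^{-2\theta}\xi_0,\eta)$. So $\widehat g$ extends holomorphically in both variables near $(\xi_0,\eta_0)$.

For real arguments, $\widehat g=(|\xi|+\eta^2-1)\widehat u$, with $\widehat g$ continuous and $\widehat u\in L^2$. This forces $\widehat g=0$ on $|\xi|+\eta^2=1$. The functions $\eta\mapsto\widehat g(\pm(1-\eta^2),\eta)$, which are holomorphic near $0$, therefore vanish there identically. The functions $\kappa\mapsto\widehat g(\pm(1+\kappa^2),i\kappa)$ are real analytic on $[-\sigma,\sigma]$ and vanish near $0$. So they vanish on the whole interval.

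Let a tilde denote the Fourier transform in $x$, and put $\kappa^2=|\xi|-1$. For almost every $\xi$, the function $\tilde u(\xi,\cdot)$ is the only $L^2$-solution of $-\tilde u''+\kappa^2\tilde u=\tilde g$. If $\kappa^2\le\sigma^2$, we have shown that $\int e^{\pm\kappa y}\tilde g\,dy=0$. Then
\[
\tilde u(\xi,y)=-\int_y^\infty\frac{\sinh\kappa(y'-y)}{\kappa}\tilde g(\xi,y')\,dy'=-\int_{-\infty}^y\frac{\sinh\kappa(y-y')}{\kappa}\tilde g(\xi,y')\,dy',
\]
because the two integrals agree and define a solution that decays at both ends. In this range, $|\kappa^{-1}\sinh\kappa s|\le e^{\sigma s}/2\sigma$ for $s\ge0$. If $\kappa>\sigma$, then $\tilde u$ is the convolution of $\tilde g$ with $e^{-\kappa|y|}/2\kappa\le e^{-\sigma|y|}/2\sigma$. In both cases
\[
e^{\pm\sigma y}|\tilde u(\xi,y)|\le\frac1{2\sigma}\int e^{\pm\sigma y'}|\tilde g(\xi,y')|\,dy'.
\]
Minkowski's inequality and Plancherel's theorem give \eqref{weight}.
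\end{proof}

\begin{theorem}\label{liouville}
If $q\ge6$ is an integer, the only real solution of \eqref{helm} is $u=0$.
\end{theorem}

\begin{proof}
Let $n(y)=\|u(\cdot,y)\|_2$. By \eqref{hold} and \eqref{conv}, $u$ is uniformly $\frac12$-H\"older continuous in $x$. Hence $\|u(\cdot,y)\|_\infty^2\le Cn(y)$, and so
\[
\|g(\cdot,y)\|_1+\|g(\cdot,y)\|_2\le Cn(y)^2 .
\]
If $g$ decays at rate $\tau$, Lemma \ref{carl} now shows that it decays at rate $3\tau/2$. By Lemma \ref{start}, it decays at every rate. So \eqref{weight} holds for all $\sigma>0$ and yields
\[
\sup_y e^{\sigma y}n(y)\le\frac{C\|n\|_1}{2\sigma}\,\sup_y e^{\sigma y}n(y)<\infty .
\]
Taking $\sigma$ large gives $n=0$.
\end{proof}

\section{Singular solitary waves}\label{s5}

It remains to prove the following statement.

\begin{theorem}\label{constr}
For all sufficiently large real $p$, both choices of $f$ and $\omega=\pm1$, equation \eqref{norm} has solutions of arbitrarily small norm in $\ZZ\cap L^{p+2}$ that are essentially unbounded on every non-empty open set.
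\end{theorem}

The error of an approximate solution is removed step by step with concentrated corrections, as in convex integration (see \cite{cl} for a stationary example). The result is akin to Rivi\`ere's everywhere discontinuous harmonic maps \cite{riv}. In contrast with the singular solutions of $\Delta u+u^p=0$ glued in \cite{mp}, the ones built here have finite energy.

In this section $\theta\in(0,\frac1{10})$ is a small parameter. Constants written $C$, or implied by $\asymp$, are absolute, while $C_\theta$ may depend on $\theta$. The basic correction is close to the capacitary potential of a horizontal segment. Its corner across the segment is rounded off by a solution of the one-dimensional Liouville equation.

\begin{lemma}\label{sheet}
For each $\theta$ and all large $J$, there are a function $\mu$ and a set $E\subset\{\rho\le1\}$ such that $U=G*\mu$ and $M=\int\mu$ have the following properties:
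\begin{enumerate}[\rm(a)]
\item $M$ is independent of $J$, $M\asymp1$ and $U\asymp\jz^{-1}$;
\item $C^{-1}\theta\jz^{-4}\le\mu\le C\theta\jz^{-4}+C_\theta J\one_{\rho\le2}$;
\item $Je^{J(U-1)}\le(1-\theta)\mu$ on $\{\rho\le J\}$;
\item $|U-1|\le C_\theta/J$ on $E$, and $\int_EJe^{J(U-1)}\ge M-C\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $Dv(x)=\frac1\pi\,{\rm p.v.}\int\frac{v(x)-v(x')}{(x-x')^2}dx'$. In particular, $Lv=O(\jz^{-4})$ for $v\in C_c^\infty$.

Let $\psi=(1+x^2+y^4)^{-1}$, $V=G*\psi$ and $t_0=\min_{\rho\le2}V$. Take a smooth concave $\Psi$ that is linear near $0$, with $\Psi(0)=0$, $\Psi'>0$ on $[0,t_0)$ and $\Psi=1$ on $[t_0,\infty)$. The function $P_1=\Psi(V)$ equals $1$ on $\{\rho\le2\}$. By concavity, $LP_1\ge\Psi'(V)\psi$. At the maximum points of $P_1$, $LP_1>0$. Finally, $P_1-\Psi'(0)V\in C_c^\infty$. Together these facts give $LP_1\asymp\jz^{-4}$.

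Next, $G(x,0)$ is a multiple of $|x|^{-1/2}$, and there is the classical formula (see \cite[Chapter II]{land})
\[
\int_{-1}^1|x-t|^{-1/2}(1-t^2)^{-1/4}dt=\pi\sqrt2\qquad(|x|\le1).
\]
The integral is smaller for $|x|>1$. Mollify $(1-x^2)_+^{-1/4}$ with a kernel that is positive exactly on $(-\theta^2,\theta^2)$, and put $I=[-1+\theta^2,1-\theta^2]$. For a suitable multiple $s\in C_c^\infty(-2,2)$ of the result,
\[
P=G*\big(2s(x)\delta_0(y)\big)+\theta P_1
\]
satisfies $P\le1$, with equality exactly on $I\times\{0\}$. Moreover $s>0$ on $[-1,1]$, $P\asymp\jz^{-1}$, $M:=\int LP\asymp1$ and $\int_I2s\ge M-C\theta$. The first term of $P$ has partial Fourier transform $|\xi|^{-1/2}e^{-|\xi|^{1/2}|y|}\widehat s(\xi)$. Hence
\begin{equation}\label{corner}
P(x,y)=P(x,0)-s(x)|y|+O_\theta(y^2)\qquad\text{on }[-1,1]^2 .
\end{equation}

Choose a smooth function $t(x)>0$ equal to $s$ on $[-1,1]$, a cutoff $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and $h\in C_c^\infty(\{\rho<2\})$ with $e^h=2(1-2\theta)s^2$ on $[-1,1]^2$. Define
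\[
U=P-\frac{2s(x)}{Jt(x)}\chi(y)\log\big(1+e^{-Jt(x)|y|}\big)+\frac hJ .
\]
The jumps of $U_y$ at $y=0$ cancel. The $x$-derivatives of the logarithm are bounded uniformly in $J$. Thus
\[
\mu:=LU=\chi\,\frac{Jst}2\sech^2\Big(\frac{Jty}2\Big)+\theta LP_1+O_\theta\big(J^{-1}\jz^{-4}\big).
\]
The maximum principle gives $U=G*\mu$. Since $U-P$ is $O_\theta(1/J)$ and is supported in $\{\rho\le2\}$, we have $\int\mu=M$, and (a) and (b) follow.

For $|x|\le1$ and $|y|\le J^{-2/3}$, \eqref{corner} gives, as $J\to\infty$,
\[
Je^{J(U-1)}=(1-2\theta+o(1))\,e^{J(P(x,0)-1)}\,\frac{Js^2}2\sech^2\Big(\frac{Jsy}2\Big).
\]
Elsewhere $P\le1-J^{-2/3}/C_\theta$, so $Je^{J(U-1)}$ is smaller than any power of $J$. This proves (c). It also proves (d), with $E=I\times[-y_0/J,y_0/J]$ and $y_0=y_0(\theta)$ large.
\end{proof}

Put $\beta=(p-4)/(p-2)$ and $\delta=\Lambda^{-p}$. The constant $\Lambda$ is fixed first and is large, then $\theta$ is taken small, and finally $p$ is taken large. Constants $C$ do not depend on any of the three, and $o(1)$ refers to $p\to\infty$. A \emph{box of size $\ell$} is a translate of $[0,\ell^2)\times[0,\ell)$.

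\begin{definition}
Let $u\in\ZZ\cap L^{p+2}$ be such that $R=Lu+\omega u-f(u)$ is a positive, locally bounded function. Let $\mathcal P$ be a locally finite partition of $\rr^2$ into boxes $Q$ of sizes $\ell_Q\le1$. With $k$ as in \eqref{ker}, set
\begin{gather*}
m_Q=\int_QR,\qquad a_Q=m_Q^{-2/(p-2)},\qquad \mathcal C=\sum_Qm_Q^\beta=\sum_Qa_Qm_Q,\\
d_Q=\ell_Q\,k*(R\one_Q),\qquad d=\sum_Qd_Q,\qquad v_Q=\sup_Q(1+|u|+d).
\end{gather*}
The pair $(u,\mathcal P)$ is \emph{admissible} if $\mathcal C<\infty$ and, on every $Q\in\mathcal P$,
\begin{gather}
v_Q\le a_Q/10,\qquad \osc_Qu\le a_Q/p^2,\label{A1}\\
d\le\delta a_Q,\qquad v_Q^p\,d\le\delta R.\label{A2}
\end{gather}
\end{definition}

The number $a_Q$ is roughly the height of a correction that absorbs the mass $m_Q$. Thus $\mathcal C$ measures the energy needed for one round of corrections.

\begin{lemma}\label{step}
There are absolute constants $\Lambda$ and $C_1$ such that the following holds for large $p$. For every admissible $(u,\mathcal P)$ there is an admissible $(u',\mathcal P')$, where $\mathcal P'$ divides each box into boxes of at most half its size, such that
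\begin{equation}\label{gain}
\mathcal C'\le\tfrac12\mathcal C,\qquad \|u'-u\|_\ZZ^2+\|u'-u\|_{p+2}^{p+2}\le C^p\,\mathcal C .
\end{equation}
Moreover, $u'-C_1d'\ge u-C_1d$ everywhere, and $u'-C_1d'\ge a_Q/10$ on a subset of positive measure of each $Q\in\mathcal P$.
\end{lemma}

\begin{proof}
Fix $Q$ and drop the subscript from $\ell,m,a,v$. On $Q$ we have $d\ge m/4\ell$. Inserting this in \eqref{A2}, and integrating the second inequality over $Q$, gives
\begin{equation}\label{small}
m/\ell\le4\delta a,\qquad v^p\ell^2\le4\delta .
\end{equation}
Note also that $a\ge10$.

\emph{Step 1: the center.} Let $Q_0=Q$ and $\ell_i=4^{-i}\ell$. Divide $Q_i$ into $64$ boxes of size $\ell_{i+1}$. Among the $28$ that do not touch $\partial Q_i$, let $Q_{i+1}$ be one of least $R$-mass. Then $\int_{Q_i}R\le16^{-i}m$. Let $z_Q$ be the common point of the $Q_i$, and put $r=\rho(z-z_Q)$. Then $r\le\ell_i$ on $Q_i$ and $r\ge\ell_{i+1}$ off $Q_i$.

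\emph{Step 2: the correction.} Let $b=u(z_Q)$, so that $|b|\le a/10$. For $A\in[a,2a]$, put
\[
J=q(A-b)/A,\qquad \lambda^2=(A-b)JA^{-q}.
\]
The quantity
\[
(A-b)\lambda M=M\sqrt q\,(1-b/A)^2A^{-(p-2)/2}
\]
exceeds $m$ at $A=a$ and is below $m/2$ at $A=2a$. Choose $A$ so that it equals $(1-3\theta)m$. Then $J\asymp p$ and $m\asymp a\lambda$, and \eqref{small} gives $\lambda\le C\delta\ell$.

From now on $U$ and $\mu$ are the functions of Lemma \ref{sheet} evaluated at $\lambda^{-1}\circ(z-z_Q)$, and $E_Q=z_Q+\lambda\circ E$. Define
\[
W=(A-b)U,\qquad H=\frac m{\lambda+r},\qquad \sigma=\frac{m\lambda}{(\lambda+r)^4}+\frac H{\ell^2},\qquad \nu=\one_Q\Big(LW+\frac{\theta H}{6\ell^2}\Big).
\]
Then $W\asymp H\le Ca$ and $LW=(A-b)\lambda^{-2}\mu=A^q\mu/J$. On $Q$,
\begin{equation}\label{nu}
C^{-1}\theta\sigma\le\nu\le C\theta\sigma+C_\theta\,p\,m\lambda^{-3}\one_{r\le2\lambda}\le C_\theta\,p\,m(\lambda+r)^{-3}.
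\end{equation}
We have $\int_QH\le6\ell^2m$ and $\int_{Q^c}LW\le Cm\lambda/\ell$. Hence $\int\nu=(1-\theta_Q)m$ with $2\theta\le\theta_Q\le4\theta$. Set
\[
w_Q=K*\big(\nu-(1-\theta_Q)R\one_Q\big).
\]
We claim that
\begin{equation}\label{wq}
|w_Q-\one_QW|\le Cd_Q\quad\text{on }\rr^2 .
\end{equation}
Where $r\ge4\ell$, this follows from the gradient bound in \eqref{ker}, since the source has mean zero. Where $r\le4\ell$, we have $m/\ell\le Cd_Q$ and $K*(R\one_Q)\le Cd_Q$. Furthermore $W\le Cm/\ell$ off $Q$, and
\[
|K*\nu-W|\le(G-K)*\nu+G*(\one_{Q^c}LW)+\ell^{-2}G*(\one_QH)\le Cm/\ell .
\]
This proves \eqref{wq}.

Let $w=\sum_Qw_Q$ and $u'=u+w$. On $Q$, $|w-W|\le Cd$. For a finite family $\mathcal F\subset\mathcal P$, the sum $w_{\mathcal F}=\sum_{Q\in\mathcal F}w_Q$ is likewise bounded by $Ca_Q$ on each $Q\in\mathcal F$. Therefore
\[
\|w_{\mathcal F}\|_\ZZ^2=\int w_{\mathcal F}(L+1)w_{\mathcal F}\le C\sum_{Q\in\mathcal F}a_Qm_Q .
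\]
So the series converges in $\ZZ$, and $\|w\|_\ZZ^2\le C\mathcal C$. On $Q$, the new error is
\[
R'=\theta_QR+\nu-\Delta,\qquad \Delta=f(u')-f(u)+(1-\omega)w .
\]

\emph{Step 3: the new error.} We have $a^q\le A^q\le Cp\,m\lambda^{-3}$ and $H\le Ca\lambda/(\lambda+r)$. With \eqref{A2} and \eqref{small}, this gives on $Q$
\begin{equation}\label{key}
(v^p+H^p)(d+H)\le\delta R+4\delta\sigma+C^p\Big(\frac\lambda{\lambda+r}\Big)^{p-4}\sigma .
\end{equation}
Both $|\Delta|$ and $|w|^q$ are at most $C^p$ times the left side. In particular $\int_Q|w|^{p+2}\le C^pam$, which completes the proof of the second inequality in \eqref{gain}.

Let $N$ be the largest index with $\ell_N\ge\Gamma\lambda$. By \eqref{key}, the absolute constant $\Gamma>8$ can be fixed so that, for $\Lambda$ large,
\[
|\Delta|\le2^{-p}(R+\sigma)\qquad\text{on }Q\setminus Q_N .
\]
The box $Q_N$ contains $\{r\le2\lambda\}$. On $Q_N$ we have $r\le4\Gamma\lambda$, and so $LW\ge\theta A^q/(Cp)$. By \eqref{A1} and \eqref{A2}, $u'\ge-a/5$ there, and
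\[
u'=b+W+O(a/p^2)=A\Big(1+\frac{J(U-1)}q+O(p^{-2})\Big).
\]
It follows that on $Q_N$
\begin{gather*}
|\Delta-(u')_+^q|\le2(a/5)^q+Ca=o(1)LW,\\
(u')_+^q\le(1+o(1))A^qe^{J(U-1)}\le(1-\theta+o(1))LW,
\end{gather*}
the last step by Lemma \ref{sheet}(c). By Lemma \ref{sheet}(d), $(u')^q=(1+o(1))A^qe^{J(U-1)}$ on $E_Q$. Hence $\int_{Q_N}\Delta\ge(1-C\theta)m$.

Altogether $|\Delta|\le\theta R+(1-\theta/2)\nu$ on $Q$, so that
\begin{equation}\label{Rp}
\theta R+\tfrac12\theta\nu\le R'\le5\theta R+2\nu .
\end{equation}
In particular $R'$ is positive and locally bounded. Put $S_i=Q_i\setminus Q_{i+1}$ for $i<N$, and $S_N=Q_N$. On $S_i$ we have $\lambda+r\asymp\ell_i$, and
\begin{equation}\label{shell}
\int_{S_i}R'\le C\theta m\,(16^{-i}+4^{i-N}).
\end{equation}
For $i<N$ this follows from \eqref{nu}, \eqref{Rp} and Step 1. For $i=N$ it follows from the lower bound on $\int_{Q_N}\Delta$.

\emph{Step 4: the new partition.} Let $T$ be a power of $4$ with $\delta^{-2}\le T<4\delta^{-2}$. Divide each $S_i$ into boxes $Q'$ of size $\ell_i/T$. There are at most $T^3$ of them for each $i$. For $p\ge6$, H\"older's inequality and \eqref{shell} give
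\[
\sum_{Q'\subset Q}m_{Q'}^\beta\le T^{6/(p-2)}\sum_i\Big(\int_{S_i}R'\Big)^\beta\le C\Lambda^{24}\theta^{1/2}m^\beta .
\]
Fix $\theta$ so that the right side is at most $m^\beta/2$. Then $\mathcal C'\le\mathcal C/2$. Also $m_{Q'}\le m/2$, whence
\begin{equation}\label{agrow}
a_{Q'}\ge(1+1/p)\,a .
\end{equation}

\emph{Step 5: admissibility.} By \eqref{nu} and \eqref{Rp}, on each $Q'\subset Q$,
\[
\ell_{Q'}R'\le T^{-1}\big(\ell R+C_\theta\,p\,m(\lambda+r)^{-2}\big).
\]
Next,
\[
k*\big(\one_Q\,m(\lambda+r)^{-2}\big)\le C(d_Q+\one_QH).
\]
Where $r\ge4\ell$, this holds because the source has mass $O(m\ell)$. Elsewhere it follows from $\rho^{-2}*(\lambda+\rho)^{-2}\le C(\lambda+\rho)^{-1}$. Summing over the boxes of $\mathcal P$, we obtain for large $p$
\begin{equation}\label{dp}
d'\le\delta^{3/2}(d+H)\qquad\text{on }Q .
\end{equation}
Hence $d'\le\delta a_{Q'}$. At each point of $Q'$ we have $v_{Q'}\le C(v+H)$. So \eqref{key}, \eqref{nu} and \eqref{Rp} give
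\[
v_{Q'}^p\,d'\le C^p\delta^{3/2}(R+\sigma)\le C^p\theta^{-2}\delta^{3/2}R'\le\delta R',
\]
provided $\Lambda$ exceeds an absolute constant and $p$ is large. This is \eqref{A2}.

To check \eqref{A1}, let $Q'\subset S_i$. If $4^i\le\delta^{-1/2}$, then \eqref{small} gives $H\le C\delta^{1/2}a$ on $S_i$. Thus $|w|+d'\le C\delta^{1/2}a$ there, and \eqref{A1} for $Q'$ follows from \eqref{A1} for $Q$ and \eqref{agrow}.

If $4^i>\delta^{-1/2}$, then
\[
m_{Q'}\le16^{-i}m+C_\theta\,p\,mT^{-3}\le2\delta m .
\]
So $a_{Q'}\ge\Lambda a$, and $v_{Q'}\le Ca\le a_{Q'}/10$ for $\Lambda$ large. By \eqref{ker},
\[
|G(z)-G(z')|\le C\rho(z-z')\big(\rho(z)^{-2}+\rho(z')^{-2}\big).
\]
Convolving with $LW\le C_\theta\,p\,m\lambda(\lambda+r)^{-4}$ gives $\osc_{Q'}W\le C_\theta\,p\,a/T$. Therefore $\osc_{Q'}u'\le2a/p^2\le a_{Q'}/p^2$. This proves \eqref{A1}.

Finally, choose $C_1$ so that $w\ge W-\frac12C_1d$ on $Q$. By \eqref{dp} and $W\asymp H$,
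\[
u'-C_1d'\ge u-C_1d+W/2\qquad\text{on }Q .
\]
On $E_Q$ we have $W\ge4a/5$ and $u-C_1d\ge-a/5$. The last two assertions of the lemma follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constr}]
The function $\psi=(1+x^2+y^4)^{-1}$ satisfies $|L\psi|\le C\psi$, in view of the formula
\[
D\frac1{b^2+x^2}=\frac{b^2-x^2}{b\,(b^2+x^2)^2}\qquad(b>0).
\]
Fix $s>0$ so small that $\psi_s(z)=\psi(s\circ z)$ obeys $|L\psi_s|\le\psi_s/4$. For small $t>0$, the function $u_0=\omega t\psi_s$ has error $R_0$ between $t\psi_s/2$ and $2t\psi_s$.

Let $\mathcal P_0$ be a grid of boxes of one size $\ell$. Since $k*\psi_s\le C\psi_s$, we have $d_0\le C\ell R_0$. Fix $\ell$ so that $3^pd_0\le\delta R_0$. For small $t$ we have $v_Q\le3$, and $\inf a_Q\to\infty$ as $t\to0$. If $p>10$, then $4\beta>3$, and so $\mathcal C_0=O(t^\beta)$. Hence $(u_0,\mathcal P_0)$ is admissible for all small $t$.

Iterate Lemma \ref{step} to obtain pairs $(u_n,\mathcal P_n)$ with $\mathcal C_n\le2^{-n}\mathcal C_0$. By \eqref{gain}, $u_n$ converges in $\ZZ\cap L^{p+2}$ to a function $u$ whose norm tends to zero with $t$. Since $m_Q\le1$, the errors satisfy $\|R_n\|_1\le\mathcal C_n\to0$. So $u$ solves \eqref{norm}.

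The sequence $u_n-C_1d_n$ is non-decreasing, so $u\ge u_{n+1}-C_1d_{n+1}$ almost everywhere. Thus $u\ge a_Q/10$ on a subset of positive measure of every $Q\in\mathcal P_n$. As $n\to\infty$, the sizes of these boxes tend to zero and the numbers $a_Q$ tend to infinity, both uniformly. Hence $u$ is essentially unbounded on every non-empty open set.
\end{proof}

\end{document}
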